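\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Db}{{\bar D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\BB}{\mathbb B}
\newcommand{\SSp}{\mathbb S}

\title{Necessary and sufficient conditions for convergence of the sequential
empirical ROC curve under case-control sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koopmeiners and Feng showed that the sequential empirical receiver operating
characteristic (ROC) curve converges to a sum of independent Kiefer processes
when the marker has continuous densities and the false positive fraction and
both sampling fractions are restricted to compact ranges. We determine exactly
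when this convergence holds with no restriction on the three parameters. The
marker distributions are arbitrary. Uniform convergence holds if and only if
the ROC curve is continuously differentiable on $(0,1)$ and its slope passes a
series test of Chibisov--O'Reilly type. Convergence in $L^p$, $1\le p<\infty$,
holds if and only if the curve is absolutely continuous and
$\sqrt{t(1-t)}\,\mathrm{ROC}'(t)$ belongs to $L^p$. The same series test
characterizes the weights that may be placed on the interim analyses. We also
find the order of the expected uniform error, up to absolute constants, for
every continuous ROC curve running from $0$ to $1$ and all sample sizes, whether
or not a Gaussian limit exists.
\end{abstract}

\section{Introduction}

A group sequential biomarker study examines its data several times and may stop
once the value of the marker is clear. Calibrating such a study requires the
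joint distribution of the estimates across the analyses [Jennison and Turnbull
(2000), Tang, Emerson and Zhou (2008)]. For the empirical ROC curve, this calls
for a limit theorem in three parameters: the false positive fraction, the number
of cases and the number of controls.

Let $F_D$ and $F_\Db$ be the distribution functions of the marker among cases
and controls. Write $S_D=1-F_D$ and $S_\Db^{-1}(t)=F_\Db^{-1}(1-t)$, where
$F^{-1}(y)=\inf\{x:F(x)\ge y\}$. The ROC curve is the nondecreasing function
\[
 \phi(t)=\mathrm{ROC}(t)=S_D(S_\Db^{-1}(t)),\qquad 0<t<1.
\]
Screening applications depend on small values of $t$. There the slope of the
curve is often unbounded, as it is for two normal populations with equal
variances and a larger mean among cases.

Hsieh and Turnbull (1996) approximated the fixed-sample empirical ROC process by
two Brownian bridges on intervals $[a,b]\subset(0,1)$. Koopmeiners and Feng
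(2011, Theorem 3.1) obtained the sequential limit on such intervals. They assume
continuous densities, positive inside their supports, a convergent ratio of
cases to controls, and sampling fractions bounded away from zero.

On the whole unit interval, the results known to us concern fixed samples. Aly,
Cs\"org\H{o} and Horv\'ath (1987) proved uniform convergence for smooth curves
whose slope is dominated by the reciprocal of a weight function of Chibisov
(1964) and O'Reilly (1974). Beare and Kaji (2026a) describe that sufficient
condition as close to minimal, and prove that convergence in $L^1$ is equivalent
to absolute continuity of $\phi$. For the one-sample quantile process, Beare and
Kaji (2026b) characterize convergence in $L^1$, and del Barrio, Gin\'e and Utzet
(2005) treat $L^2$ under regularity assumptions. The integral that we use for
$p<\infty$ is the functional $J_p$ of Bobkov and Ledoux (2019), who showed that
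it governs the root-$n$ rate of the expected empirical Wasserstein distance. An
integral of the same form appears in Cs\"org\H{o}, Horv\'ath and Shao (1993). We
know of no necessary and sufficient condition for convergence of the ROC process
in the uniform norm or in $L^p$ with $p>1$, even for fixed samples.

In this paper we give such a condition for every $1\le p\le\infty$. We show that
it also yields convergence simultaneously over all numbers of cases and
controls, and we identify the weights under which it does so. We then give
matching upper and lower bounds for the uniform error in finite samples.

\section{Notation and definitions}

The cases $X_{D,1},X_{D,2},\dots$ and controls $X_{\Db,1},X_{\Db,2},\dots$ are
independent i.i.d.\ sequences. No assumption is made on $F_D$ or $F_\Db$. Let
$\hat\phi_{k,l}$ be the ROC curve of the empirical distributions of the first
$k$ cases and the first $l$ controls. Put
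\[
 \sigma(t)=\sqrt{t(1-t)},\qquad \nu(dt)=\frac{dt}{\sigma(t)},\qquad
 I_j=\Bigl\{t:2^j\le\frac t{1-t}\le2^{j+1}\Bigr\},\quad j\in\mathbb Z.
\]
We call the intervals $I_j$ \emph{blocks}. On a block, $\sigma$ varies by a
factor of at most $\sqrt2$. Both $\nu(I_j)$ and the values of $\sigma$ on $I_j$
lie within constant factors of $2^{-|j|/2}$.

A continuous function $g:(0,\infty)\to[0,\infty)$ is \emph{admissible} if, with
$g_j=\max_{[2^j,2^{j+1}]}g$,
\begin{equation}\label{test}
 \sum_{j\in\mathbb Z}\exp(-\varepsilon/g_j^2)<\infty
 \qquad\text{for every }\varepsilon>0.
\end{equation}
This is a dyadic form of the Chibisov--O'Reilly test, with no monotonicity
required. For example, $\{\log\log(e^e+x+1/x)\}^{-\gamma}$ is admissible exactly
when $\gamma>1/2$. Our conditions on the ROC curve are the following.
\begin{itemize}
\item[(C$_p$)] For $1\le p<\infty$: $\phi$ is absolutely continuous and
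$\int_0^1(\sigma\phi')^p\,dt<\infty$.
\item[(C$_\infty$)] $\phi$ is continuously differentiable on $(0,1)$, and
$x\mapsto(\sigma\phi')(x/(1+x))$ is admissible. That is, \eqref{test} holds with
$g_j=\max_{I_j}\sigma\phi'$.
\end{itemize}

Let $\BB_p=L^p(0,1)$ for $p<\infty$, and let $\BB_\infty=\ell^\infty(0,1)$ be
the bounded functions with the supremum norm. Let $\SSp_p$ be the space of
bounded maps $f:(0,\infty)^2\to\BB_p$, with norm $\sup_{r,s}\|f(r,s)\|_p$.
Convergence in distribution and asymptotic tightness are as in van der Vaart and
Wellner (1996), with outer probabilities where needed. A Kiefer process is a
continuous centered Gaussian process $K(t,r)$ on $[0,1]\times[0,\infty)$ with
covariance $(t\wedge t'-tt')(r\wedge r')$.

Section 3 contains the limit theorems and Section 4 the finite sample bounds.
Section 5 applies them to study design and the binormal model, and Section 6 is a
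discussion. The longer proofs are in the Appendix.

\section{Asymptotic results}

\subsection{The sequential empirical ROC curve}

For a weight $g$, an integer $n\ge1$ and $r,s>0$, define
\[
 R_n^g(r,s,t)=g(r\wedge s)\sqrt{n(r\wedge s)}\,
 \bigl\{\hat\phi_{\lceil nr\rceil,\lceil ns\rceil}(t)-\phi(t)\bigr\}.
\]
This process contains every pair of sample sizes, so no assumption on the ratio
of cases to controls is needed. The admissible weight $g(x)=\min(x,1/x)^{1/2}$
gives the normalization $\sqrt n\,(r\wedge s\wedge1)$.

\begin{theorem}\label{main}
Let $F_D$ and $F_\Db$ be arbitrary and let $1\le p\le\infty$. The following are
equivalent.
\begin{enumerate}
\item[(i)] Condition \textup{(C$_p$)} holds.
\item[(ii)] For every admissible $g$, $R_n^g$ converges in distribution in
$\SSp_p$ to a tight limit.
\item[(iii)] Along some sequence of pairs $(k,l)$ with $l\to\infty$ and $k/l$
bounded away from zero, $\sqrt l\,(\hat\phi_{k,l}-\phi)$ is asymptotically tight
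in $\BB_p$.
\end{enumerate}
The limit in \textup{(ii)} is
\begin{equation}\label{limit}
 Z^g(r,s,t)=g(r\wedge s)\sqrt{r\wedge s}\,
 \Bigl\{\frac{K_1(\phi(t),r)}r+\phi'(t)\frac{K_2(t,s)}s\Bigr\},
\end{equation}
where $K_1$ and $K_2$ are independent Kiefer processes.
\end{theorem}

Thus, when (C$_p$) fails, there is no tight limit, Gaussian or otherwise, along
any subsequence of balanced sample sizes. A single corner in the ROC curve rules
out uniform convergence.

Two fixed-sample parts of Theorem \ref{main} are known. For $p=1$, the
equivalence of absolute continuity with fixed-sample convergence is due to Beare
and Kaji (2026a). For $p=\infty$, the implication from (i) to (iii) is in
substance that of Aly, Cs\"org\H{o} and Horv\'ath (1987). Indeed, Lemma
\ref{ach} shows that (C$_\infty$) implies their tail condition. Theorem
\ref{main} therefore proves that their tail condition is necessary.

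Time weights of Chibisov--O'Reilly type were used for the sequential empirical
process by Cs\"org\H{o} and Szyszkowicz (1994). The next result shows that the
class of weights in Theorem \ref{main} cannot be enlarged.

\begin{theorem}\label{weights}
Assume \textup{(C$_p$)}, and suppose that $\phi$ is neither identically $0$ nor
identically $1$. For continuous $g\ge0$, $R_n^g$ converges in distribution in
$\SSp_p$ to a tight limit if and only if $g$ is admissible.
\end{theorem}

On compact ranges of $t$, only the smoothness requirement remains.

\begin{theorem}\label{local}
Let $g>0$ be admissible. The restriction of $R_n^g$ to $t\in[a,b]$ converges in
distribution to a tight limit, uniformly in $(r,s,t)$, for every
$[a,b]\subset(0,1)$ if and only if $\phi$ is continuously differentiable on
$(0,1)$. The limit is \eqref{limit}.
\end{theorem}

The density assumptions of Koopmeiners and Feng make $\phi$ continuously
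differentiable, with $\phi'=(f_D/f_\Db)\circ S_\Db^{-1}$. Their theorem is
contained in the following corollary, which uses their normalization.

\begin{corollary}\label{kf}
Let $n_D\to\infty$, $n_D/n_\Db\to\lambda\in(0,\infty)$ and $0<d<1$. Put
$k=\lfloor n_Dr_D\rfloor$ and $l=\lfloor n_\Db r_\Db\rfloor$. Under
\textup{(C$_\infty$)},
\[
 n_D^{-1/2}k\,\{\hat\phi_{k,l}(t)-\phi(t)\}\to_d
 K_1(\phi(t),r_D)+\lambda^{1/2}\frac{r_D}{r_\Db}\phi'(t)K_2(t,r_\Db)
\]
uniformly in $t\in(0,1)$, $r_D\in[0,1]$ and $r_\Db\in[d,1]$, where the left side
is $0$ if $k=0$. If $\phi$ is only continuously differentiable, this holds for
$t\in[a,b]\subset(0,1)$.
\end{corollary}

\begin{proof}
Take $n=n_D$, $r=k/n$, $s=l/n$ and $g(x)=\min(x,1/x)^{1/2}$. The left side is
$R_n^g(r,s,t)$ times $r/(r\wedge s\wedge1)$, a bounded continuous factor on this
range. Now use the continuity of $Z^g$ and the fact that
$\lambda^{1/2}K_2(t,\cdot/\lambda)$ is a Kiefer process.
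\end{proof}

The restriction $r_\Db\ge d$ is forced by this normalization, since the limiting
variance contains the term $\lambda r_D^2(\sigma\phi')^2/r_\Db$.

\subsection{The sequential empirical PPV and NPV curves indexed by the false
positive fraction}

Let the prevalence $\rho\in(0,1)$ be known and put
$\pi(t)=\rho\phi(t)+(1-\rho)t$. The positive and negative predictive value
curves are $\mathrm{PPV}=\rho\phi/\pi$ and
$\mathrm{NPV}=(1-\rho)(1-t)/(1-\pi)$. Their estimators, and $\hat\pi$, replace
$\phi$ by $\hat\phi_{k,l}$. Define the PPV and NPV processes with the same
normalization as $R_n^g$, where $g>0$ is admissible.

\begin{corollary}
Under \textup{(C$_\infty$)}, the PPV process converges to
$\rho(1-\rho)t\,\pi^{-2}Z^g$ uniformly on $t\in[a,1)$, and the NPV process
converges to $\rho(1-\rho)(1-t)(1-\pi)^{-2}Z^g$ uniformly on $t\in(0,b]$. Either
process has a tight uniform limit on every $[a,b]\subset(0,1)$ if and only if
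$\phi$ is continuously differentiable on $(0,1)$.
\end{corollary}

\begin{proof}
The two processes equal $R_n^g$ multiplied by
\[
 \frac{\rho(1-\rho)t}{\pi\hat\pi}\qquad\text{and}\qquad
 \frac{\rho(1-\rho)(1-t)}{(1-\pi)(1-\hat\pi)},
\]
respectively. These factors are bounded on the stated ranges. They converge
uniformly when $r\wedge s\ge r_0>0$, and the remaining $(r,s)$ are negligible as
$r_0\to0$ by Step 1 of the proof of Theorem \ref{main}. Conversely, the factors
are bounded away from zero on $[a,b]$. Tightness at $r=s=1$ thus forces
$\hat\phi_{n,n}\to\phi$ uniformly there in probability, and hence tightness of
$\sqrt n(\hat\phi_{n,n}-\phi)$. The proof of Theorem \ref{local} uses nothing
more.
\end{proof}

\section{Finite sample properties}

When (C$_\infty$) fails, one would still like to know the size of the uniform
error. For $n\ge2$, let $J_n=[1/n,1-1/n]$ and
\[
 e_n=\phi(1/n)-\phi(0+)+\phi(1-)-\phi(1-1/n),\qquad
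 d_n=\sup\,\min_{1\le i\le m}\{\phi(v_i)-\phi(u_i)\}.
\]
The supremum is over all $m\ge1$, distinct indices $j_1,\dots,j_m$ and intervals
\[
 [u_i,v_i]\subset I_{j_i}\cap J_n\qquad\text{with}\qquad
 \nu([u_i,v_i])\le\sqrt{\log(em)/n}.
\]
Thus $d_n$ measures how far the curve can rise over an interval about one
standard error long. Slightly longer intervals are allowed if the same rise
occurs at many scales. Set $\delta_n=e_n+d_n$.

\begin{theorem}\label{finite}
There are absolute constants $c,C>0$ such that, for all $F_D$, $F_\Db$,
$n_D\ge1$ and $n_\Db\ge2$,
\[
 c\,\delta_{n_\Db}\le E\|\hat\phi_{n_D,n_\Db}-\phi\|_\infty
 \le E\sup_{k\ge n_D,\ l\ge n_\Db}\|\hat\phi_{k,l}-\phi\|_\infty
 \le C\,(n_D^{-1/2}+\delta_{n_\Db}).
\]
If $\phi$ takes a value in $[1/4,3/4]$, the lower bound can be replaced by
$c\,(n_D^{-1/2}+\delta_{n_\Db})$.
\end{theorem}

In particular, monitoring the curve at all later sample sizes increases the
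expected error by at most a constant factor. The contribution of the controls is
essentially an $\infty$-Wasserstein distance between a distribution on the line
and its empirical measure. Upper bounds for that distance under density
assumptions can be found in Liu, Liu and Lu (2018).

\section{Application}

Under (C$_\infty$), Theorem \ref{main} gives a band that covers the whole curve
at every analysis. For admissible $g>0$ and $z>0$, the probability that
\[
 |\hat\phi_{k,l}(t)-\phi(t)|\le\frac z{g((k\wedge l)/n)\sqrt{k\wedge l}}
 \qquad\text{for all }k,l\ge1\text{ and }t\in(0,1)
\]
has limit inferior at least $P(\sup|Z^g|<z)$. Under (C$_p$), any continuous
linear summary of the error on $\BB_p$ has, after multiplication by $\sqrt n$, a
limit $\tau_1W_1(r)/r+\tau_2W_2(s)/s$ with independent Brownian motions $W_1$ and
$W_2$. The covariance between an earlier and a later analysis is therefore the
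variance at the later one, as standard group sequential boundaries require.

Consider now controls distributed as $N(0,1)$ and cases as $N(\mu,\tau^2)$. With
$z=\Phi^{-1}(t)$, we have $\phi(t)=\Phi((z+\mu)/\tau)$. Mills' ratio gives
\[
 \sigma(t)\phi'(t)\asymp(1+|z|)^{-1/2}
 \exp\Bigl\{\frac{z^2}4-\frac{(z+\mu)^2}{2\tau^2}\Bigr\},
\]
and $z^2\asymp|j|$ on $I_j$ for large $|j|$. Integrating for $p<\infty$, and
applying \eqref{test} for $p=\infty$, shows that (C$_p$) holds if and only if
\[
 \frac1{\tau^2}>\frac12-\frac1p,\qquad\text{or}\qquad
 \frac1{\tau^2}=\frac12-\frac1p\ \text{ and }\ \mu=0.
\]
For a marker with $\mu\ne0$, uniform convergence on $(0,1)$ thus holds exactly
when the variance among cases is less than twice the variance among controls.
Convergence in $L^2$ always holds.

If $\tau^2>2$, then $e_n=n^{-1/\tau^2+o(1)}$. Only $O(\log n)$ blocks meet
$J_n$, so $d_n\le n^{-1/2+o(1)}\max_{J_n}\sigma\phi'=n^{-1/\tau^2+o(1)}$.
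Theorem \ref{finite} gives
$E\|\hat\phi_{n,n}-\phi\|_\infty=n^{-1/\tau^2+o(1)}$.

\section{Discussion}

We have characterized convergence of the sequential empirical ROC curve in every
$L^p$ norm and in the uniform norm, over the full range of all three parameters.
The sequential theorem needs no hypothesis beyond what tightness at fixed sample
sizes already forces. The main tool is a maximal inequality for the intervals
lying between a probability and its empirical quantile, which requires no
regularity of the slope.

Several questions are not addressed here. We give no rate for the Gaussian
approximation. The critical value of the band in Section 5 depends on $\phi$,
and we have not studied its estimation. We have also not treated predictive
value curves indexed by the population percentile, the PPV curve as $t\to0$, or
the NPV curve as $t\to1$.

\appendix
\section{Appendix: Supplementary results for Sections 3 and 4}

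\subsection{Maximal inequalities}

In this subsection, $c$ and $C$ denote positive constants depending at most on
$p$. Take independent uniform variables $U_i,V_i$, and put
$X_{D,i}=F_D^{-1}(1-U_i)$ and $X_{\Db,i}=F_\Db^{-1}(1-V_i)$. Define
\[
 H_k(y)=\frac1k\#\{i\le k:U_i<y\},\qquad G_l(y)=\frac1l\#\{i\le l:V_i\le y\},
 \qquad Q_l(t)=V_{\lfloor lt\rfloor+1:l},
\]
where $V_{i:l}$ is the $i$th order statistic. We have $X_{D,i}>x$ if and only if
$U_i<S_D(x)$, and the empirical $(1-t)$-quantile of the controls is
$F_\Db^{-1}(1-Q_l(t))$. Hence, for arbitrary marker distributions,
\begin{equation}\label{decomp}
 \hat\phi_{k,l}-\phi=(H_k-\id)\circ\phi\circ Q_l+(\phi\circ Q_l-\phi).
\end{equation}
Also $Q_l(t)\le y$ if and only if $G_l(y)>t$.

Write $\|X\|_\sg=\sup_{q\ge1}q^{-1/2}(E|X|^q)^{1/q}$. Up to constants, a bound
$\|X\|_\sg\le1$ is equivalent to $P(|X|>x)\le Ce^{-cx^2}$. For a nonnegative
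sequence $b=(b_j)$, put
\[
 [b]=\inf\Bigl\{A>0:\sum_j\exp(-A^2/b_j^2)\le1/2\Bigr\}.
\]
If $b$ satisfies \eqref{test}, then $[b]<\infty$ and
$[b\,1\{|j|\ge j_0\}]\to0$ as $j_0\to\infty$. For variables $\eta_j$ with any
dependence,
\begin{equation}\label{union}
 \Bigl\|\sup_jb_j|\eta_j|\Bigr\|_\sg\le C\,[b]\,\sup_j\|\eta_j\|_\sg .
\end{equation}
This follows from the union bound, because
$\sum_j\exp(-x^2A^2/b_j^2)\le2^{-x^2}$ for $x\ge1$ and $A>[b]$.

Call $[u,v]\subset[0,1]$ \emph{$n$-swept} if, for some $l\ge n$, either
$G_l(u)\ge v$ or $G_l(v-)\le u$. Closed subintervals of an $n$-swept interval
are $n$-swept. For $l\ge n$, the interval with endpoints $t$ and $Q_l(t)$ is
$n$-swept, since $G_l(Q_l(t)-)\le t<G_l(Q_l(t))$. The definition is invariant
under the reflection $V_i\mapsto1-V_i$. Set
\begin{align*}
 \xi_j&=\sqrt n\,\sup\{\nu(I):I\text{ is $n$-swept and meets }I_j\},\\
 \zeta&=\sqrt n\,\sup\{2^{-|j|/2}:I_j\text{ is $n$-swept}\}.
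\end{align*}

\begin{lemma}\label{swept}
The norms $\|\cdot\|_\sg$ of $\xi_j$, of $\zeta$ and of
$\sqrt n\sup_{l\ge n}\|G_l-\id\|_\infty$ are bounded by an absolute constant.
Moreover,
\begin{equation}\label{block}
 P(I_j\text{ is $n$-swept})\le C\exp(-cn2^{-|j|}).
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for $0<z\le\beta$,
\begin{equation}\label{bern}
 P\Bigl(\sup_{l\ge n}\ \sup_{y\le\beta\wedge1/2}|G_l(y)-y|\ge z\Bigr)
 \le8\exp\{-nz^2/(16\beta)\}.
\end{equation}
Let $\beta'=\beta\wedge1/2$ and $M_l=\sup_{y\le\beta'}|G_l(y)-y|$. The sequence
$M_l$ is a reverse submartingale, so the probability is at most
$e^{-\theta nz}Ee^{\theta nM_n}$. The process $(G_n(y)-y)/(1-y)$ is a martingale
in $y$. Doob's $L^2$ inequality and the binomial generating function give, for
$0<\theta\le1/2$,
\[
 Ee^{\theta nM_n}\le4Ee^{2\theta n|G_n(\beta')-\beta'|}\le8e^{4\theta^2n\beta}.
\]
Taking $\theta=z/(8\beta)$ proves \eqref{bern}. The case $\beta=1$ and
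reflection give the assertion about $G_l-\id$.

Let $j<0$ and let $b$ be the right endpoint of $I_j$, so that
$I_j\subset[b/2,b]$. Suppose that an $n$-swept interval $[u,v]\subset[0,1/2]$
meets $I_j$ and has $\sqrt v-\sqrt u\ge x$. Shrink it so that
$\sqrt v-\sqrt u=x$ and it still meets $I_j$. With $\beta=(\sqrt b+x)^2$, we then
have $v\le\beta$ and $\sqrt v\ge\max(x,\sqrt{b/2})\ge\sqrt\beta/3$. Therefore,
for some $l\ge n$,
\[
 \sup_{y\le v}|G_l(y)-y|\ge v-u\ge x\sqrt v\ge x\sqrt\beta/3.
\]
By \eqref{bern}, this has probability at most $8e^{-nx^2/144}$. Since
$\nu([u,v])\le2\sqrt2(\sqrt v-\sqrt u)$, the bound for $\xi_j$ follows when the
supremum is restricted to subintervals of $[0,1/2]$. Reflection gives the same
bound for $j\ge0$ and subintervals of $[1/2,1]$. An interval containing $1/2$
splits into two such intervals, which meet $I_{-1}$ and $I_0$. This proves the
bound for $\xi_j$.

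If $I_j$ is $n$-swept, then $\xi_j\ge\sqrt n\,\nu(I_j)$, which gives
\eqref{block}. Summing \eqref{block} over the $j$ with $n2^{-|j|}>x^2$ gives
$P(\zeta>x)\le Ce^{-cx^2}$ for $x\ge1$.
\end{proof}

For a function $w$ on $(0,1)$, put $T_lw(t)=\int_t^{Q_l(t)}w(y)\,dy$ and
\[
 N_p(w)=\|\sigma w\|_p+\|w\|_1\quad(p<\infty),\qquad
 N_\infty(w)=\bigl[(\sup\nolimits_{I_j}\sigma|w|)_j\bigr].
\]

\begin{lemma}\label{maxi}
Let $1\le p\le\infty$, let $w$ be measurable with $N_p(w)<\infty$, and let $K$ be
a Kiefer process. For all $n\ge1$ and $x>0$,
\[
 \Bigl\|\sqrt n\sup_{l\ge n}\|T_lw\|_p\Bigr\|_\sg\le CN_p(w),\qquad
 \Bigl\|\sqrt x\sup_{s\ge x}\|wK(\cdot,s)/s\|_p\Bigr\|_\sg\le CN_p(w).
\]
\end{lemma}

\begin{proof}
Fix $l\ge n$, and let $I(t)$ be the interval with endpoints $t$ and $Q_l(t)$.
For $p=\infty$, put $a_j=\sup_{I_j}\sigma|w|$. Then
\[
 |T_lw(t)|\le\int_{I(t)}\sigma|w|\,d\nu
 \le\nu(I(t))\max_{j:I_j\cap I(t)\ne\emptyset}a_j\le n^{-1/2}\sup_ja_j\xi_j,
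\]
and \eqref{union} applies.

Let $p<\infty$. First consider the $t\in I_j$ for which $I(t)$ contains no
block. For these, $I(t)\subset I_j^*=I_{j-1}\cup I_j\cup I_{j+1}$ and
$|Q_l(t)-t|\le h:=C2^{-|j|/2}\xi_j/\sqrt n$. So $|T_lw|$ is bounded by the
convolution of $|w|1_{I_j^*}$ with $1_{[-h,h]}$. By Young's inequality, these
$t$ contribute to $\|T_lw\|_p^p$ at most
\[
 (2h)^p\int_{I_j^*}|w|^p\le Cn^{-p/2}\xi_j^p\int_{I_j^*}|\sigma w|^p.
\]

Next suppose that $I(t)$ contains a block. Every block that it meets is then
$n$-swept or adjacent to an $n$-swept block. With $v=\zeta^2/n$, it follows that
$I(t)\subset\Gamma=\{y:y\wedge(1-y)\le4v\}$. These $t$ contribute to
$\|T_lw\|_p$ at most $|\Gamma|^{1/p}\int_\Gamma|w|$. If $p\le2$, this is at most
$\sqrt{8v}\,\|w\|_1$. If $p>2$, H\"older's inequality gives
$\int_\Gamma|w|\le Cv^{1/2-1/p}\|\sigma w\|_p$, so it is at most
$C\sqrt v\,\|\sigma w\|_p$. Altogether,
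\[
 \sqrt n\sup_{l\ge n}\|T_lw\|_p\le
 C\Bigl(\sum_j\xi_j^p\int_{I_j^*}|\sigma w|^p\Bigr)^{1/p}+C\zeta N_p(w).
\]
The first assertion follows from Lemma \ref{swept} and Minkowski's inequality
for moments of order $q\ge p$.

By scaling and time inversion, the second variable has the law of
$\sup_{s\le1}\|wK(\cdot,s)\|_p$. We may write $K(t,s)/\sigma(t)=W(y,s)/\sqrt y$,
where $y=t/(1-t)$ and $W$ is a Brownian sheet. The variables
$\eta_j=\sup_{t\in I_j,s\le1}|K(t,s)|/\sigma(t)$ thus have a common law, and
$\|\eta_j\|_\sg<\infty$ by Fernique's theorem. The supremum is at most
$\sup_ja_j\eta_j$ if $p=\infty$, and at most
$(\sum_j\eta_j^p\int_{I_j}|\sigma w|^p)^{1/p}$ otherwise. We conclude as before.
\end{proof}

\subsection{Supplementary results for Section 3}

The following lemma gives the necessity of \eqref{test}, both for the slope and
for the time weight. Its proof is a version of the classical Borel--Cantelli
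argument for upper functions of Brownian motion.

\begin{lemma}\label{nec}
Let $g\ge0$ be continuous and let $W$ be a Brownian motion. If
$\Xi(x)=g(x)W(x)/\sqrt x$ has a version that is a tight element of
$\ell^\infty(0,\infty)$, then $g$ is admissible.
\end{lemma}

\begin{proof}
For a tight Gaussian element, the index set is totally bounded and the paths are
almost surely uniformly continuous in the $L^2$ semimetric [van der Vaart and
Wellner (1996), Example 1.5.10]. If $x'\ge4x$, the correlation of $\Xi(x)$ and
$\Xi(x')$ is at most $1/2$, so $E\{\Xi(x)-\Xi(x')\}^2\ge g(x)g(x')$. Total
boundedness therefore forces $g(x)\to0$ as $x\to0$ and as $x\to\infty$.

Choose $x_j\in[2^j,2^{j+1}]$ with $g(x_j)=g_j$. Then $\Xi(x_j)\to0$ in $L^2$ as
$|j|\to\infty$, and hence almost surely by uniform continuity. Given
$\varepsilon>0$, choose $j_0$ with
$P(\sup_{|j|\ge j_0}|\Xi(x_j)|\le\varepsilon)\ge1/2$. Let $S$ be a finite set of
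indices of the same parity, all with $|j|\ge j_0$, and expose the $W(x_j)$,
$j\in S$, in increasing order. Each has conditional variance at least $x_j/2$.
The probability that a normal variable lies in a symmetric interval is largest
when its mean is zero. Hence, with $\gamma$ standard normal,
\[
 \frac12\le\prod_{j\in S}P(|\gamma|\le\sqrt2\,\varepsilon/g_j).
\]
It follows that $\sum_jP(|\gamma|>\sqrt2\,\varepsilon/g_j)<\infty$. Since
$P(|\gamma|>y)\ge ce^{-y^2}$, this gives \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, \textup{(i)} implies \textup{(ii)}]
By Koml\'os, Major and Tusn\'ady (1975), the samples can be constructed together
with independent Kiefer processes so that, almost surely,
\[
 \|k(H_k-\id)-K_1(\cdot,k)\|_\infty=O(\log^2k),\qquad
 \|l(G_l-\id)+K_2(\cdot,l)\|_\infty=O(\log^2l).
\]
Put $L_{i,n}(y,r)=K_i(y,nr)/(r\sqrt n)$. This process has the law of
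$K_i(y,r)/r$, and its paths extend continuously to $[0,1]\times[r_0,\infty]$ for
every $r_0>0$. Define $Z_n^g$ by \eqref{limit} with $L_{i,n}$ in place of
$K_i(y,r)/r$. We show that $R_n^g-Z_n^g\to0$ in probability in $\SSp_p$. Write
$k=\lceil nr\rceil$ and $l=\lceil ns\rceil$. Under (C$_p$), we have
$\phi\circ Q_l-\phi=T_l\phi'$ and $N_p(\phi')<\infty$, and $\phi$ is uniformly
continuous.

\emph{Step 1: very early and very late analyses.} If
$r\wedge s\in[2^j,2^{j+1}]$, then $k,l\ge n_j:=\lceil n2^j\rceil$ and
$n(r\wedge s)\le2n_j$. By \eqref{decomp},
\[
 \|R_n^g(r,s)\|_p\le\sqrt2\,g_j\sqrt{n_j}
 \Bigl(\sup_{k\ge n_j}\|H_k-\id\|_\infty+\sup_{l\ge n_j}\|T_l\phi'\|_p\Bigr).
\]
Lemmas \ref{swept} and \ref{maxi}, with \eqref{union}, give
\[
 E\sup_{r\wedge s\notin[2^{-j_0},2^{j_0}]}\|R_n^g(r,s)\|_p
 \le C\{1+N_p(\phi')\}\,[(g_j1\{|j|\ge j_0\})_j].
\]
The right side does not depend on $n$ and tends to zero as $j_0\to\infty$. The
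same bound holds for $Z_n^g$, by the second part of Lemma \ref{maxi} and
Fernique's theorem for $K_1$.

\emph{Step 2: the remaining analyses.} The factor $g(r\wedge s)\sqrt{r\wedge s}$
is bounded on the remaining range. It suffices to treat the two terms of
\eqref{decomp} uniformly in $r,s\ge r_0$, for fixed $r_0>0$. All limits in this
step are in probability and uniform in such $r,s$. The coupling and the
continuity of $L_{i,n}$ give
\[
 \|\sqrt n(H_k-\id)-L_{1,n}(\cdot,r)\|_\infty\to0,\qquad
 \|\sqrt n(G_l-\id)+L_{2,n}(\cdot,s)\|_\infty\to0.
\]
We have $\|Q_l-\id\|_\infty\le\|G_l-\id\|_\infty\to0$ and
$Q_l-\id=-(G_l-\id)\circ Q_l+O(1/l)$. Consequently,
\begin{gather}
 \|\sqrt n(H_k-\id)\circ\phi\circ Q_l-L_{1,n}(\phi(\cdot),r)\|_\infty\to0,
 \label{first}\\
 \|\sqrt n(Q_l-\id)-L_{2,n}(\cdot,s)\|_\infty\to0.\label{quant}
\end{gather}
It remains to prove, for $w=\phi'$, that
\begin{equation}\label{second}
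 \|\sqrt n\,T_lw-wL_{2,n}(\cdot,s)\|_p\to0.
\end{equation}
If $w$ is continuous with compact support in $(0,1)$, this follows from
\eqref{quant} and the uniform continuity of $w$. If $p<\infty$ and
$N_p(w)<\infty$, there are such functions $w_0$ with $N_p(w-w_0)$ arbitrarily
small. The same is true for $p=\infty$ and $w=\phi'$: multiply $w$ by a
continuous cutoff equal to one on the blocks with $|j|<j_0$. Both terms in
\eqref{second} are linear in $w$. By Lemma \ref{maxi}, replacing $w$ by $w_0$
changes them, uniformly in $s\ge r_0$, by at most $Cr_0^{-1/2}N_p(w-w_0)$ in
expectation. This proves \eqref{second}. For $p<\infty$, it does so for every
$w$ with $N_p(w)<\infty$.

\emph{Step 3: tightness of the limit.} The same bounds show that $Z^g$ is a
limit in probability, in $\SSp_p$, of processes in which $g$ and $\phi'$ are
replaced by continuous functions of compact support. Those processes are
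continuous maps from $[0,\infty]^2$ into $L^p$, or into $C[0,1]$ if $p=\infty$.
Such maps form a separable Banach space. Hence $Z^g$ also takes its values in
that space, and is tight.
\end{proof}

Taking $r=s=1$ shows that (ii) implies (iii).

\begin{proof}[Proof of Theorem \ref{main}, \textup{(iii)} implies \textup{(i)}]
We work along the given sequence. By \eqref{decomp},
$\Delta=\sqrt l(\hat\phi_{k,l}-\phi)=A+Y$, where
\[
 A=\sqrt l\,(H_k-\id)\circ\phi\circ Q_l,\qquad Y=\sqrt l\,(\phi\circ Q_l-\phi).
\]
Since $k/l$ is bounded away from zero, $\|A\|_\infty=O_P(1)$. Let $B$ be a
Brownian bridge.

\emph{Step 1: absolute continuity.} Fix $[a,b]\subset(0,1)$ and put
$h=l^{-1/2}$. By \eqref{quant}, the event that $Q_l(t)\ge t+h$ for all
$t\in[a,b]$ has limiting probability at least $P(\min_{[a,b]}B>1)>0$. On this
event,
\[
 0\le\frac{\phi(t+h)-\phi(t)}h\le Y(t)\le|\Delta(t)|+\|A\|_\infty,
 \qquad t\in[a,b].
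\]
Let $p<\infty$. By tightness, there are $M<\infty$ and a compact set
$\mathcal K\subset L^p$ such that, for all large $l$, this event intersects
$\{\Delta\in\mathcal K,\|A\|_\infty\le M\}$. Let $O$ be a finite union of
intervals $(u,v]\subset[a,b]$. Integrating over $O$ and letting $l\to\infty$
gives
\[
 \int_Od\phi\le\sup_{f\in\mathcal K}\int_O|f|\,dt+M|O|.
\]
Compact subsets of $L^p$ are uniformly integrable, so the finite measure $d\phi$
is absolutely continuous on $(a,b]$, and therefore on $(0,1)$. If $p=\infty$,
then $\|\Delta\|_\infty=O_P(1)$, and the same argument gives
$\int_Od\phi\le M|O|$. In that case $\phi$ is locally Lipschitz on $(0,1)$.

\emph{Step 2: the integral, for $p<\infty$.} Choose $M$ with
$P(\|Y\|_p\le M)\ge1/2$ for all large $l$. For $i\ge1$, let $w=\phi'\wedge i$.
Then $\sqrt l\,|T_lw|\le|Y|$ pointwise, and $\sqrt l\,T_lw\to_dwB$ in $L^p$ by
\eqref{second}. Hence $\Omega=\{\|wB\|_p\le M\}$ has probability at least $1/2$.
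Since $B(t)/\sigma(t)$ is standard normal,
$E\{1_\Omega|B(t)|^p\}\ge c\,\sigma(t)^p$. Therefore
\[
 M^p\ge E\{1_\Omega\|wB\|_p^p\}\ge c\int_0^1(\sigma w)^p\,dt.
\]
Letting $i\to\infty$ proves (C$_p$).

\emph{Step 3: continuity of the slope, for $p=\infty$.} By Step 1, $\phi$ is
continuous, and thus uniformly continuous because it is monotone and bounded.
Donsker's theorem shows that $A$ is asymptotically tight, and hence so is $Y$.
Fix $[a,b]$. By Prohorov's theorem, a subsequence of $Y$ converges in
$\ell^\infty[a,b]$ to a tight limit $Y_\infty$.

Linear interpolation gives a continuous $\tilde Q_l$ whose distance from $Q_l$
on $[a,b]$ is at most the largest spacing of $V_1,\dots,V_l$. That spacing is
$O_P(l^{-1}\log l)$. As $\phi$ is locally Lipschitz, $Y$ differs uniformly by
$o_P(1)$ from the continuous process $\sqrt l(\phi\circ\tilde Q_l-\phi)$. The
space $C[a,b]$ is closed in $\ell^\infty[a,b]$, so $Y_\infty$ has continuous
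paths.

At every point where $\phi$ is differentiable, the delta method shows that
$Y_\infty(t)$ is centered normal with variance $\sigma(t)^2\phi'(t)^2$. Thus
\[
 \exp\{-\sigma(t)^2\phi'(t)^2/2\}=E\cos Y_\infty(t)
 \qquad\text{for almost every }t\in[a,b].
\]
The right side is continuous in $t$, and it is bounded away from zero because
$\phi'$ is bounded on $[a,b]$. So $\phi'\ge0$ agrees almost everywhere with a
continuous function. Being absolutely continuous, $\phi$ is continuously
differentiable.

\emph{Step 4: the series, for $p=\infty$.} The finite-dimensional distributions
of $Y$ now converge to those of $\phi'B$. Since $Y$ is asymptotically tight in
$\ell^\infty(0,1)$, the process $\phi'B$ has a tight version there. Write
$B(t)=\sigma(t)W(x)/\sqrt x$ with $x=t/(1-t)$. Lemma \ref{nec} gives
(C$_\infty$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Only necessity remains. The curve is continuous and lies strictly between $0$
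and $1$ on some interval. Let $\Lambda$ be evaluation at a point of that
interval if $p=\infty$, and integration over $(0,1)$ otherwise. By Theorem
\ref{main} with a positive admissible weight, the finite-dimensional
distributions of $r\mapsto\Lambda R_n^g(r,r)$ converge to those of
$\tau g(r)W(r)/\sqrt r$. Here $\tau>0$, because
$\Lambda K_1(\phi(\cdot),1)$ has positive variance. If $R_n^g$ has a tight
limit, this Gaussian process has a tight version, and Lemma \ref{nec} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
For necessity, take $r=s=1$. Steps 1 and 3 of the proof that (iii) implies (i)
use tightness only on compact subintervals.

For sufficiency, repeat the proof that (i) implies (ii) with the supremum norm
on $[a,b]$. There is a constant $M$ with $|\phi(y)-\phi(t)|\le M|y-t|$ for
$t\in[a,b]$ and $y\in(0,1)$. In Step 1 we may therefore bound the second term of
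\eqref{decomp} by $M\|G_l-\id\|_\infty$. In Step 2, take a continuous $w_0$ of
compact support that equals $\phi'$ near $[a,b]$. With probability tending to
one, $T_l\phi'=T_lw_0$ on $[a,b]$ for all $l\ge nr_0$. The rest is unchanged.
\end{proof}

The conclusion of the next lemma is the tail condition of Aly, Cs\"org\H{o} and
Horv\'ath (1987), in the form quoted by Beare and Kaji (2026a).

\begin{lemma}\label{ach}
Under \textup{(C$_\infty$)}, there is a positive continuous $q$, nondecreasing on
$(0,1/2]$ and nonincreasing on $[1/2,1)$, such that $q\phi'\le1$ and
$\int_0^1\sigma^{-2}\exp(-\varepsilon q^2/\sigma^2)\,dt<\infty$ for every
$\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $1/q(t)$ be the maximum of $1+\phi'$ between $t$ and $1/2$. The sequence
$a_j=\max_{I_j}\sigma(1+\phi')$ satisfies \eqref{test}. On $I_j$ with $j<0$, we
have $\sigma/q\le C\max_{j\le i<0}2^{(j-i)/2}a_i$. Since
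$\int_{I_j}\sigma^{-2}dt=\log2$, the integral over $(0,1/2]$ is at most
$\sum_{i<0}\sum_{h\ge0}\exp(-c\varepsilon2^h/a_i^2)$. This is finite because the
$a_i$ are bounded and satisfy \eqref{test}. The other half is symmetric.
\end{proof}

\subsection{Supplementary results for Section 4}

\begin{proof}[Proof of Theorem \ref{finite}]
Write $n=n_\Db$.

\emph{Upper bound.} By \eqref{decomp} and Lemma \ref{swept}, the cases
contribute at most $Cn_D^{-1/2}$. The controls contribute at most $e_n$ plus the
largest increment of $\phi$ over an $n$-swept interval $I\subset J_n$.

Let $h_j$ be the infimum of $\sqrt n\,\nu([u,v])$ over the intervals
$[u,v]\subset I_j\cap J_n$ with $\phi(v)-\phi(u)>d_n$, where
$\inf\emptyset=\infty$. By the definition of $d_n$, the $m$th smallest $h_j$ is
at least $\sqrt{\log(em)}$. Since $\sum_m(em)^{-2}<1/2$, we get
$[(1/h_j)_j]\le\sqrt2$.

Cut $I\cap I_j$ into $\lfloor\sqrt n\,\nu(I\cap I_j)/h_j\rfloor+1$ pieces of
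equal $\nu$-measure. The increment of $\phi$ over each piece is at most $d_n$.
The interval $I$ meets at most $2+\kappa$ blocks, where $\kappa$ is the number
of $n$-swept blocks contained in $J_n$. Also $\sqrt n\,\nu(I)\le\xi_j$ for each
block $I_j$ that it meets. The increment over $I$ is thus at most
\[
 d_n\Bigl(2+\kappa+\sup_j\xi_j/h_j\Bigr).
\]
A block contained in $J_n$ has $n2^{-|j|}\ge c$, so $E\kappa\le C$ by
\eqref{block}. By \eqref{union}, $E\sup_j\xi_j/h_j\le C$. This proves the upper
bound.

\emph{Lower bound.} Given the controls, $\hat\phi_{n_D,n}$ has mean
$\phi\circ Q_n$. By Jensen's inequality, it suffices to bound $ED$ from below,
where $D=\|\phi\circ Q_n-\phi\|_\infty$. We have
$D\ge\phi(V_{1:n})-\phi(0+)$ and $P(V_{1:n}\ge1/n)\ge1/4$. With the symmetric
bound at $1$, this gives $ED\ge e_n/8$. Note also that, for $u\le v$,
\begin{equation}\label{cross}
 G_n(v)\le u\ \text{ or }\ G_n(u)>v\quad\Longrightarrow\quad
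 D\ge\phi(v)-\phi(u),
\end{equation}
since the two events give $Q_n(u)>v$ and $Q_n(v)\le u$, respectively. Take $m$
intervals as in the definition of $d_n$, with smallest increment $d$. We show
that $ED\ge cd$, treating separately $m\ge m_0$ and $m<m_0$ for a large absolute
constant $m_0$.

Let $m\ge m_0$. Cut each interval into six pieces of equal $\nu$-measure, and
keep a piece $[u_i,v_i]$ with increment at least $d/6$. If $\log m_0\ge8$, then
\[
 v_i-u_i\le\frac{\sqrt2}6\,\sigma(v_i)\sqrt{\frac{\log(em)}n}
 \le\frac14\,\sigma(v_i)\sqrt{\frac{\log m}n}.
\]
By Cs\"org\H{o}, Cs\"org\H{o}, Horv\'ath and Mason (1986), there is a
construction of $V_1,V_2,\dots$ and Brownian bridges $B_n$ with
\[
 \sup_{y\in J_n}\frac{|\sqrt n(G_n(y)-y)-B_n(y)|}{\sigma(y)}=O_P(1).
\]
So, for an absolute constant $M$ and all $n\ge2$, this supremum is at most $M$
with probability at least $3/4$.

At least $m/2$ of the $v_i$ come from blocks whose indices have the same parity.
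The corresponding standard normal variables $-B_n(v_i)/\sigma(v_i)$ have
correlations at most $2^{-1/2}$. By Slepian's inequality, their maximum is
stochastically at least that of an equicorrelated family with correlation
$2^{-1/2}$. The latter maximum is
$\{(2-\sqrt2)^{1/2}+o_P(1)\}\sqrt{\log m}$ for a family of size
$\lceil m/2\rceil$. If $m_0$ is large, it exceeds $\frac12\sqrt{\log m}$ with
probability at least $3/4$, and also $\frac14\sqrt{\log m}\ge M$. With
probability at least $1/2$, we then have $G_n(v_i)\le u_i$ for some $i$. By
\eqref{cross}, $ED\ge d/12$.

Let $m<m_0$, and take one of the intervals, $[u,v]$. If $v\le1/2$, then
$v-u\le\sqrt{v\log(em_0)/n}$. The Berry--Esseen theorem gives
$P(G_n(v)\le u)\ge c$ when $nv$ exceeds a suitable absolute constant. Otherwise,
$P(G_n(v)=0)\ge4^{-nv}\ge c$. If $u\ge1/2$, the same argument gives
$P(G_n(u)>v)\ge c$. By \eqref{cross}, $ED\ge cd$ in both cases. Hence
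$ED\ge c\delta_n$.

Finally, suppose that $\phi(t)\in[1/4,3/4]$. Given the controls,
$n_D\hat\phi_{n_D,n}(t)$ is binomial with success probability $q=\phi(Q_n(t))$.
The conditional mean of $|\hat\phi_{n_D,n}(t)-\phi(t)|$ is at least
$|q-\phi(t)|$, and therefore also at least half the conditional mean of
$|\hat\phi_{n_D,n}(t)-q|$. If $q\notin[1/8,7/8]$, the first bound is at least
$1/8$. Otherwise the second is at least $cn_D^{-1/2}$, by H\"older's inequality
and the second and fourth binomial moments.
\end{proof}

\end{document}
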